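\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\TB}{\mathcal T_{\mathcal B}}
\newcommand{\KA}{K_{\mathcal A}}
\newcommand{\KE}{K^{\mathrm E}}
\newcommand{\nuE}{\nu_{\mathrm E}}
\newcommand{\nuQ}{\nu_{\mathrm Q}}
\newcommand{\piA}{\pi_{0|\mathcal A}}
\newcommand{\TQ}{T^{\mathrm E}_{\mathrm Q}}
\DeclareMathOperator{\osc}{osc}

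\begin{document}

\begin{center}
{\sc\Large On the quasi-stationary bias of the mean reaction time:\\[0.2cm]
a proof with one test function}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Baudel, Guyader and Leli\`evre bounded the relative error made on a mean
reaction time when a Markov chain is started from a quasi-stationary
distribution instead of the reactive entrance distribution. We prove their
theorem, with the same constant, from a telescoping sum and a single
application of the definition of the relaxation time. The argument uses no
source-sink process, no operator inverse, and no compactness or Feller
assumption. It also gives a sharper bound, which is an equality for a family
of three-state chains.
\end{abstract}

\tableofcontents

\section{Introduction}

A molecular system may stay in one conformation for far longer than can be
simulated before it moves to another. The mean duration of this wait, the
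reaction time, must therefore be obtained indirectly. A common approach is to
let the system settle in the first conformation, to estimate its small
probability of escape by a rare event method~\cite{AVtW,CGLP}, and to convert
this probability into a time by the Hill relation~\cite{Hill}. The result is
biased, because a system that has just arrived is not distributed like one that
has settled.

In mathematical terms, one has a Markov chain $(Y_n)$ on a disjoint union
$\cA\cup\cB$, with hitting time $\TB$ of $\cB$, and one considers
\[
J_\mu(f)=\E_\mu\Bigg[\sum_{n=0}^{\TB-1}f(Y_n)\Bigg].
\]
This is a reaction time when $f(x)$ is the mean physical duration of a step
from $x$. The correct initial law $\mu$ is the reactive entrance distribution
$\nuE$, whereas the one that can be sampled is a quasi-stationary distribution
$\nuQ$. The main result of Baudel, Guyader and
Leli\`evre~\cite[Theorem~5.6]{BGL} states that, if $p^+\TQ<1$,
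\begin{equation}\label{eq:intro}
\left|\frac{J_{\nuE}(f)-J_{\nuQ}(f)}{J_{\nuE}(f)}\right|
\le\frac{p^+\TQ}{1-p^+\TQ}\left(1+\frac{\|f\|_\infty}{|\piA f|}\right).
\end{equation}
Here $p^+$ is the supremum over $\cA$ of the escape probability
$k(x)=\Prob_x(Y_1\in\cB)$, $\TQ$ is a relaxation time from $\nuE$ to $\nuQ$,
and $\piA$ is the stationary law conditioned on $\cA$.

The proof in~\cite{BGL}, the only one we know of, writes $J_{\nuE}(f)$ and
$J_{\nuQ}(f)$ as ratios by means of source-sink processes. It then computes the
distance between $\piA$ and $\nuQ$, and compares numerators and denominators
separately. Distances between a quasi-stationary distribution and the
equilibrium of a source-sink process had been estimated earlier by Barbour and
Pollett~\cite{BP}. Leli\`evre, Ramil and Reygner~\cite{LRR} later proved the
Hill relation for general positive Harris recurrent chains, without
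compactness. For the Langevin dynamics they avoid the bias altogether by
sampling $\piA$ exactly. Invariant measures of entrance chains are studied in
greater generality by Mijatovi\'c and Vysotsky~\cite{MV}.

Our proof of~\eqref{eq:intro} has two steps.
\begin{itemize}
\item Both Hill relations come from one telescoping sum. This computation is
classical: it is the one behind the Riesz decomposition of an excessive measure
(see~\cite[Chapter~2]{Revuz}).
\item The whole bias is carried by one centred function. The chain escapes
exactly once, so $J_{\nuE}(k)=1$. Hence $g=f-J_{\nuQ}(f)\,k$ satisfies
\[
J_{\nuE}(g)=J_{\nuE}(f)-J_{\nuQ}(f),
\]
while the Hill relation for $\nuQ$ says that $\nuQ g=0$. For such a function,
$|J_{\nuE}(g)|\le\TQ\|g\|_\infty$ by the definition of $\TQ$, and
\eqref{eq:intro} follows from the triangle inequality.
\end{itemize}
Turning a ratio into a centred difference is a familiar device in regenerative
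simulation~\cite{CI} and in fractional programming~\cite{Dinkelbach}. Our
contribution is to notice that, used with the escape probability $k$, it
removes the need to compare $\piA$ with $\nuQ$, and that it leads to an optimal
bound.

Section~\ref{sec:setting} gives the definitions, Section~\ref{sec:hill} the Hill
relation, and Section~\ref{sec:bias} the theorem and its refinement.
Appendix~\ref{app:sharp} exhibits cases of equality. The proofs are in
Appendix~\ref{app:proofs}; the first two of them make up the proof
of~\eqref{eq:intro}.

\section{The discrete-time setting}\label{sec:setting}

\subsection{Notation and assumptions}

Let $(Y_n)$ be a Markov chain with kernel $K$ on a space $\cE$ with a countably
generated $\sigma$-algebra, and let $\cE=\cA\cup\cB$ be a measurable partition.
A test function is a bounded measurable function from $\cA$ to $\mathbb R$, and
$\mu f$ is the integral of $f$ against $\mu$.

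\begin{assumption}\label{ass}
The chain is positive Harris recurrent: it has an invariant probability measure
$\pi_0$ and, from every starting point, each set of positive $\pi_0$-measure is
almost surely visited infinitely often. Moreover, $0<\pi_0(\cA)<1$.
\end{assumption}

This is Assumption~A of~\cite{BGL} without the requirements that $\cA$ and
$\cB$ be compact and that $K$ be weak-Feller.

\paragraph{The killed kernel.}
Let $\TB=\inf\{n\ge0:Y_n\in\cB\}$, let $\KA(x,\cC)=K(x,\cC)$ for $x\in\cA$ and
$\cC\subset\cA$, and set
\[
k(x)=K(x,\cB)=1-\KA(x,\cA)\quad(x\in\cA),\qquad p^+=\|k\|_\infty .
\]
For a probability measure $\mu$ on $\cA$ and a test function $f$, the Markov
property and the almost sure finiteness of $\TB$ give
\begin{equation}\label{eq:decay}
\mu\KA^nf=\E_\mu\big[f(Y_n)\one_{\TB>n}\big]\xrightarrow[n\to\infty]{}0 .
\end{equation}
By Fubini's theorem,
\begin{equation}\label{eq:J}
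J_\mu(f):=\E_\mu\Bigg[\sum_{n=0}^{\TB-1}f(Y_n)\Bigg]=\sum_{n\ge0}\mu\KA^nf .
\end{equation}
This holds in $[0,\infty]$ when $f\ge0$, and for all test functions as soon as
$J_\mu(1)<\infty$.

\paragraph{Excessive measures.}
A probability measure $\lambda$ on $\cA$ is \emph{excessive} if
$\lambda\KA\le\lambda$. The nonnegative measure $\lambda-\lambda\KA$ then has
mass $\lambda k$. This mass is positive, since $\lambda=\lambda\KA$ would
contradict~\eqref{eq:decay}. We call the probability measure
\begin{equation}\label{eq:source}
\widehat\lambda=\frac{\lambda-\lambda\KA}{\lambda k}
\end{equation}
the \emph{source} of $\lambda$. Both initial laws of interest are sources.

\subsection{The reactive entrance distribution}

Let $\piA=\pi_0(\,\cdot\,|\,\cA)$. For measurable $\cC\subset\cA$, the
invariance of $\pi_0$ gives
\begin{equation}\label{eq:flux}
\begin{aligned}
\pi_0(\cA)\,(\piA-\piA\KA)(\cC)
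&=\Prob_{\pi_0}(Y_1\in\cC)-\Prob_{\pi_0}(Y_0\in\cA,\,Y_1\in\cC)\\
&=\Prob_{\pi_0}(Y_0\in\cB,\,Y_1\in\cC).
\end{aligned}
\end{equation}
Thus $\piA$ is excessive. Its source is the \emph{reactive entrance
distribution}
\[
\nuE=\frac{\piA-\piA\KA}{\piA k}
=\Prob_{\pi_0}(Y_1\in\cdot\mid Y_0\in\cB,\,Y_1\in\cA).
\]
The first expression is the formula that defines $\nuE$
in~\cite[Proposition~3.9]{BGL}, and it is all that our proof uses.

There is also a dynamical description of $\nuE$. Starting in $\cA$, let
$\sigma_0=0$ and let $\sigma_1<\sigma_2<\cdots$ be the times $n\ge1$ at which
$Y_{n-1}\in\cB$ and $Y_n\in\cA$. They are finite by Assumption~\ref{ass}. By the
strong Markov property, $Y^{\mathrm E}_j=Y_{\sigma_j}$ is a Markov chain, whose
kernel we denote by $\KE$. The next statement is known
(see~\cite{BGL,LRR,MV}). We include a short proof so that nothing is missing
for a reader who takes it as the definition of $\nuE$.

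\begin{proposition}\label{prop:entrance}
Under Assumption~\ref{ass}, for every $x\in\cA$ and every test function
$\varphi$, the averages $\frac1N\sum_{j=1}^N\varphi(Y^{\mathrm E}_j)$ converge
$\Prob_x$-almost surely to $\nuE\varphi$. Moreover, $\nuE$ is the unique
invariant probability measure of $\KE$.
\end{proposition}

\subsection{Quasi-stationary distributions}

A probability measure $\nuQ$ on $\cA$ is a \emph{quasi-stationary distribution}
(QSD) if $\nuQ\KA^n=\Prob_{\nuQ}(\TB>n)\,\nuQ$ for all $n\ge0$. The case $n=1$
reads
\[
\nuQ-\nuQ\KA=(\nuQ k)\,\nuQ ,
\]
so a QSD is excessive and is its own source. As in~\cite[Theorem~5.6]{BGL}, the
results below concern any given QSD. We do not discuss existence or uniqueness.

\section{The Hill relation}\label{sec:hill}

When the initial law is a source, the series~\eqref{eq:J} telescopes.

\begin{lemma}\label{lem:hill}
Under Assumption~\ref{ass}, let $\lambda$ be an excessive probability measure.
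Then $J_{\widehat\lambda}(1)<\infty$, and
$J_{\widehat\lambda}(f)=\lambda f/\lambda k$ for every test function $f$. In
particular, for any QSD $\nuQ$,
\begin{equation}\label{eq:hill}
J_{\nuE}(f)=\frac{\piA f}{\piA k}
\qquad\text{and}\qquad
J_{\nuQ}(f)=\frac{\nuQ f}{\nuQ k}.
\end{equation}
\end{lemma}

\section{On the biasing error}\label{sec:bias}

\subsection{The relaxation time}

Fix a QSD $\nuQ$. The relaxation time of~\cite[Section~5.2]{BGL} is
\[
\TQ=\sup_{\|g\|_\infty\le1}\big|J_{\nuE}(g-\nuQ g)\big| .
\]
It is at most $2J_{\nuE}(1)$, hence finite. By homogeneity, every test function
$g$ satisfies
\begin{equation}\label{eq:T}
\big|J_{\nuE}(g-\nuQ g)\big|\le\TQ\,\|g\|_\infty .
\end{equation}

\begin{remark}[The notation of~\cite{BGL}]
There, $\TQ$ is written as $\sup_{\|g\|_\infty\le1}\nuE H_{\mathrm Q}g$, where
$u=H_{\mathrm Q}g$ is the bounded solution of $u-\KA u=g-\nuQ g$. This is the
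same number, because $J_{\nuE}(u-\KA u)=\nuE u$ by~\eqref{eq:decay}
and~\eqref{eq:J}.
\end{remark}

\subsection{The bound on the relative error}

\begin{theorem}[Baudel, Guyader and Leli\`evre]\label{thm:main}
Under Assumption~\ref{ass}, let $\nuQ$ be a QSD such that $p^+\TQ<1$. Then, for
every test function $f$ with $\piA f\ne0$,
\begin{equation}\label{eq:main}
\left|\frac{J_{\nuE}(f)-J_{\nuQ}(f)}{J_{\nuE}(f)}\right|
\le\frac{p^+\TQ}{1-p^+\TQ}\left(1+\frac{\|f\|_\infty}{|\piA f|}\right).
\end{equation}
\end{theorem}

By~\eqref{eq:hill}, the condition $\piA f\neq0$ says only that the relative
error is defined. The function $f$ may change sign.

\begin{remark}[Comparison with the original proof]
To reach~\eqref{eq:hill}, the argument of~\cite{BGL} obtains a uniform hitting
estimate by compactness, inverts $\mathrm{id}-\KA$, determines the unique
stationary law of the source-sink process, and identifies this law for the two
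sources (Lemma~3.4, Corollary~3.5, Propositions~3.21 and~4.1, Corollary~4.3 and
Proposition~4.5 there). Lemma~\ref{lem:hill} replaces these steps.

To go from~\eqref{eq:hill} to~\eqref{eq:main}, it proves an identity for the
total variation distance between $\piA$ and $\nuQ$ (Lemma~5.5 there), applies
it once to $k$ and once to $f$, inverts the first estimate, and recombines the
two. One application of~\eqref{eq:T} replaces these steps.
\end{remark}

\subsection{An optimal version}

The left-hand side of~\eqref{eq:T} does not change when a constant is added to
$g$. With this remark, the same proof gives a better bound under a weaker
condition. Write $\osc f=\sup_\cA f-\inf_\cA f$.

\begin{proposition}\label{prop:sharp}
Under Assumption~\ref{ass}, let $\nuQ$ be a QSD such that $\TQ\osc k<2$. Then,
for every test function $f$ with $\piA f\ne0$,
\begin{equation}\label{eq:sharp}
\left|\frac{J_{\nuE}(f)-J_{\nuQ}(f)}{J_{\nuE}(f)}\right|
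\le\frac{\TQ}{2-\TQ\osc k}
\left(\osc k+(\piA k)\,\frac{\osc f}{|\piA f|}\right).
\end{equation}
\end{proposition}

Both $\osc k$ and $\piA k$ are at most $p^+$. Hence, as soon as $p^+\TQ<2$, the
relative error is at most
\begin{equation}\label{eq:sharp2}
\frac{p^+\TQ}{2-p^+\TQ}\left(1+\frac{\osc f}{|\piA f|}\right).
\end{equation}
Since $\osc f\le2\|f\|_\infty$, this implies~\eqref{eq:main}. For $f=1$ it is at
most a quarter of the bound~\eqref{eq:main}, which closes the gap of a factor
$4$ observed on the example of~\cite[Appendix~A.1]{BGL}.

\appendix

\section{Sharpness of the refined bound}\label{app:sharp}

\paragraph{Setting.}
Take $\cA=\{1,2\}$, $\cB=\{3\}$ and
\[
K=\begin{bmatrix}1-\alpha&0&\alpha\\0&1-\beta&\beta\\s&1-s&0\end{bmatrix},
\qquad 0<\beta<\alpha<1,\quad 0<s\le1 .
\]
This finite chain has a single recurrent class, which contains $1$ and $3$, so
Assumption~\ref{ass} holds. We have $\nuE=[s,1-s]$, and $\nuQ=[0,1]$ is a QSD.
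The holding times are geometric, so
\[
a:=J_{\nuE}(f)=\frac{sf(1)}{\alpha}+\frac{(1-s)f(2)}{\beta},
\qquad b:=J_{\nuQ}(f)=\frac{f(2)}{\beta}.
\]
In particular $J_{\nuE}(g-\nuQ g)=s(g(1)-g(2))/\alpha$, whence $\TQ=2s/\alpha$.
The product $\TQ\osc k=2s(1-\beta/\alpha)$ ranges over the whole interval
$(0,2)$.

\paragraph{Equality in~\eqref{eq:sharp}.}
If $0<f(1)\le f(2)$, then $b>a>0$ and
\[
2(b-a)=\TQ\big(\alpha b-f(1)\big)=\TQ\,(\osc f+b\osc k).
\]
Equivalently, $(2-\TQ\osc k)(b-a)=\TQ(\osc f+a\osc k)$. Dividing by
$a=\piA f/\piA k$ shows that~\eqref{eq:sharp} is an equality.

\paragraph{The threshold $2$.}
For $s=1$ and $f=1$ we have $p^+\TQ=2$, while the relative error
$\alpha/\beta-1$ is arbitrarily large. The condition $p^+\TQ<2$
for~\eqref{eq:sharp2} is therefore the weakest condition of the form
$p^+\TQ<c$ under which $p^+\TQ$ alone can control this error.

\section{Proofs}\label{app:proofs}

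\subsection*{Proof of Lemma~\ref{lem:hill}}

By~\eqref{eq:source} and~\eqref{eq:decay},
\[
\sum_{n=0}^{N-1}\widehat\lambda\KA^nf
=\frac{\lambda f-\lambda\KA^Nf}{\lambda k}
\xrightarrow[N\to\infty]{}\frac{\lambda f}{\lambda k}.
\]
The case $f=1$ shows that $J_{\widehat\lambda}(1)<\infty$, so~\eqref{eq:J}
applies to every test function and gives the formula. Taking $\lambda=\piA$ and
$\lambda=\nuQ$ yields~\eqref{eq:hill}.\qed

\subsection*{Proof of Theorem~\ref{thm:main}}

Let $a=J_{\nuE}(f)$, $b=J_{\nuQ}(f)$ and $g=f-bk$. By~\eqref{eq:hill}, we have
$\nuQ g=0$ and $J_{\nuE}(k)=1$. Hence $J_{\nuE}(g-\nuQ g)=a-b$, and~\eqref{eq:T}
gives
\[
|a-b|\le\TQ\,\|f-bk\|_\infty
\le\TQ\|f\|_\infty+p^+\TQ\big(|a|+|a-b|\big).
\]
Move the term in $|a-b|$ to the left and divide by
$|a|=|\piA f|/\piA k\ge|\piA f|/p^+$:
\[
\big(1-p^+\TQ\big)\frac{|a-b|}{|a|}
\le p^+\TQ\left(\frac{\|f\|_\infty}{|\piA f|}+1\right).
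\]
This is~\eqref{eq:main}.\qed

\subsection*{Proof of Proposition~\ref{prop:sharp}}

Keep $a$, $b$ and $g$ as above, and apply~\eqref{eq:T} to
$g-\frac12(\sup g+\inf g)$, whose supremum norm is $\frac12\osc g$. We obtain
\[
2|a-b|\le\TQ\osc(f-bk)\le\TQ\osc f+\TQ(\osc k)\big(|a|+|a-b|\big).
\]
Moving the term in $|a-b|$ to the left and dividing by $|a|=|\piA f|/\piA k$
gives~\eqref{eq:sharp}.\qed

\subsection*{Proof of Proposition~\ref{prop:entrance}}

None of the preceding proofs depends on this one. We use the law of large
numbers for positive Harris recurrent chains~\cite[Theorem~17.1.7]{MT}: for
every bounded measurable $\psi$ on $\cE$ and every starting point,
$\frac1n\sum_{i=0}^{n-1}\psi(Y_i)\to\pi_0\psi$ almost surely.

Extend $\varphi$ by $0$ on $\cB$ and take $\psi=\one_\cB\,K\varphi$.
By~\eqref{eq:flux}, $\pi_0\psi=c\,\nuE\varphi$, where $c=\pi_0(\cA)\,\piA k>0$.
The variables $\one_\cB(Y_{i-1})\varphi(Y_i)-\psi(Y_{i-1})$ are uniformly
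bounded martingale differences, so their averages tend to $0$ almost surely.
Therefore, almost surely,
\[
\frac1n\sum_{i=1}^n\one_\cB(Y_{i-1})\varphi(Y_i)
\xrightarrow[n\to\infty]{}c\,\nuE\varphi .
\]
At $n=\sigma_N$ the sum equals $\sum_{j=1}^N\varphi(Y^{\mathrm E}_j)$. The case
$\varphi=\one_\cA$ gives $N/\sigma_N\to c$, and the first claim follows by
taking the quotient.

For a probability measure $\mu$ on $\cA$, let
$\mu_N=\frac1N\sum_{j=1}^N\mu(\KE)^j$. By dominated convergence,
$\mu_N\varphi\to\nuE\varphi$ for every test function $\varphi$. Since
$|\mu_N\KE\varphi-\mu_N\varphi|\le2\|\varphi\|_\infty/N$, we get
$\nuE\KE=\nuE$. Finally, if $\mu$ is invariant, then $\mu_N=\mu$ for all $N$,
so $\mu=\nuE$.\qed

\end{document}
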